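\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sloc}{\mathrm{sloc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[Spectral multipliers via the heat kernel]
{A heat kernel proof of the $p$-specific spectral multiplier theorem on Heisenberg type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niedorf's $L^p$-spectral multiplier theorem, with the sharp regularity condition $s>d(1/p-1/2)$, for sub-Laplacians on Heisenberg type groups of topological dimension $d$. The proof rests on the explicit formula for the heat kernel and on textbook real analysis. It works for $p\le 2d_1/(d_1+2)$, where $d_1$ is the dimension of the first layer. This range contains the original one.
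\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Let $G$ be a Heisenberg type group. In exponential coordinates given by orthonormal bases of its two layers, $G$ is $\R^{d_1}\times\R^{d_2}$ with the product
\[
(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),
\]
where the skew-symmetric matrices $J_\mu$ defined by $\langle J_\mu x,x'\rangle=\langle\mu,[x,x']\rangle$ satisfy $J_\mu^2=-|\mu|^2I$ for all $\mu\in\R^{d_2}$. Its topological and homogeneous dimensions are $d=d_1+d_2$ and $Q=d_1+2d_2$. Let $X_j$ be the left-invariant vector field that equals $\partial_{x_j}$ at the origin, and let
\[
L=-(X_1^2+\dots+X_{d_1}^2)
\]
be the sub-Laplacian. We study the $L^p$-boundedness of the operators $F(L)$ given by the spectral theorem. The regularity of $F$ is measured by
\[
\norm{F}_{L^2_{s,\sloc}}=\sup_{t>0}\norm{F(t\,\cdot)\eta}_{L^2_s(\R)},
\]
where $L^2_s$ is the Sobolev space of order $s$ and $0\ne\eta\in C_c^\infty(0,\infty)$. Changing $\eta$ gives an equivalent norm.

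Finiteness of this norm for some $s>Q/2$ implies boundedness for all $1<p<\infty$ on every stratified group \cite{Ch91,MaMe90}. On Heisenberg type groups $s>d/2$ is enough \cite{He93,MuSt94}. For an individual $p$, one cannot go below the order $d|1/p-1/2|$ \cite{MMN23}. Niedorf \cite[Theorem 1.1]{Ni24} proved that every larger order suffices when $1<p\le2(d_2+1)/(d_2+3)$, together with a result for Bochner--Riesz means that includes $p=1$. He later treated M\'etivier groups \cite{Ni25}, and Singh \cite{Si26} gave another proof through Stein's square function. These results are confined to the Stein--Tomas range of the center, which reduces to $p=1$ on the Heisenberg groups $\mathbb H_n$. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS26} reached $p\le(4n+4)/(2n+5)$ on $\mathbb H_n$ by analyzing a parametrix for the wave equation.

Our aim is an elementary proof of Niedorf's theorem. The argument gives the following statement.

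\begin{theorem}\label{thm:main}
Let $G$ and $L$ be as above, and let $1\le p\le 2d_1/(d_1+2)$.
\begin{enumerate}
\item If $p>1$ and $s>d(1/p-1/2)$, then every bounded Borel function $F:\R\to\C$ satisfies
\[
\norm{F(L)}_{p\to p}\le C_{p,s}\norm{F}_{L^2_{s,\sloc}}.
\]
\item If $\delta>d(1/p-1/2)-1/2$, then $\sup_{t\ge0}\norm{(1-tL)_+^\delta}_{p\to p}<\infty$.
\end{enumerate}
\end{theorem}

For $x\ne0$, the linear map $\mu\mapsto J_\mu x$ is injective with values in $x^\perp$. Hence $d_2+1\le d_1$, and
\[
\frac{2(d_2+1)}{d_2+3}\le\frac{2d_1}{d_1+2}.
\]
Thus Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{Ni24}, and it extends that theorem unless $d_2=d_1-1$. On $\mathbb H_n$ our range is $p\le2n/(n+1)$. This is smaller than the range of \cite{MNSS26} for $n=1$, the same for $n=2$, and larger for $n\ge3$.

\subsection{Structure of the proof}

By Fourier inversion, a compactly supported multiplier of $L$ is a sum of operators
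\[
\int g(t)e^{-(1+it)L}\,dt,\qquad \operatorname{supp}g\subseteq[-R,R].
\]
We have to bound their $L^p$ operator norms by $R^{d/q+\varepsilon}\norm g_2$, where $1/q=1/p-1/2$. Restrict the frequency $\mu$ of the central variable to $|\mu|\sim1/r$ with $1\le r<R$, or to $|\mu|\lesssim1/r$ with $r=R$. Up to factors $R^\varepsilon$, the formula for the heat kernel gives two facts about the resulting operator:
\begin{itemize}
\item its norm from $L^p$ to $L^2$ is at most $(R/r)^{1/2}r^{-d_2/q}\norm g_2$;
\item its kernel is negligible outside the box $|x|\le r$, $|u|\le rR$.
\end{itemize}
H\"older's inequality on translates of the box then bounds its norm on $L^p$ by
\[
(r^dR^{d_2})^{1/q}(R/r)^{1/2}r^{-d_2/q}\norm g_2
=R^{d/q}(r/R)^{d_1/q-1/2}\norm g_2\le R^{d/q}\norm g_2 .
\]

The passage from $L^p\to L^2$ bounds to $L^p$ bounds is the method of Fefferman and Stein \cite{Fe73}, and the truncation in $\mu$ is taken from \cite{Ni24}. The closest earlier argument is that of \cite{Ni25}. There a loss in the restriction estimate is offset by the small support of the kernel, and the box above is discussed in connection with the weighted Plancherel estimates of \cite{He93,MaMu14}. Several other ingredients are also known. Multipliers are expressed through complex-time heat kernels in \cite{DOS02}, for example, and restriction estimates are derived from dispersive ones in \cite[Part 2]{COSY16}. The summation over spectral scales adapts an idea of Carbery \cite{Ca86} and Seeger \cite{Se88}.

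The simplification comes from two observations. First, once the factor $(R/r)^{1/2}$ is accepted, the Hausdorff--Young inequality can replace the Stein--Tomas theorem on the center. Second, both facts above can be read off from the heat kernel in a few lines. We therefore need neither Laguerre expansions nor the eigenfunction bounds of Koch and Ricci \cite{KoRi07}, neither weighted Plancherel estimates nor finite propagation speed, and no earlier multiplier theorem.

\subsection{Structure of the paper}

Section~\ref{sec:heat} recalls the heat kernel and defines the truncated operators. The two facts above are proved in Sections~\ref{sec:restriction} and~\ref{sec:kernel}. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from a dyadic estimate, which is proved in Section~\ref{sec:dyadic}.

\subsection{Notation}

We let $\N=\{0,1,2,\dots\}$, $1/p+1/p'=1$ and $1/q=1/p-1/2$. The hypothesis on $p$ in Theorem~\ref{thm:main} then reads $2\le q\le d_1$. The number $n=d_1/2$ is an integer, since $J_\mu$ is skew-symmetric and invertible for $\mu\neq0$. We use the conventions
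\[
\hat g(\lambda)=\int_\R g(t)e^{-it\lambda}\,dt,\qquad
f*K(y)=\int_G f(y')K(y'^{-1}y)\,dy'.
\]
Since $|[x,x']|\le|x||x'|$, the function $|(x,u)|_G=\max\{|x|,|u|^{1/2}\}$ satisfies $|yy'|_G\le|y|_G+|y'|_G$. Balls in $G$ refer to the distance $|y^{-1}y'|_G$. Constants implied by $\lesssim$ may depend on $G$ and on fixed exponents and cut-offs, but never on $g$, $R$ or $r$.

\section{The heat kernel on Heisenberg type groups}\label{sec:heat}

We recall some standard facts. The spectral measure of $L$ vanishes on Lebesgue null sets, by the Plancherel formula in \cite{Ch91}. So multipliers in $L^2_s$ with $s>1/2$ may be assumed continuous. The kernel $h_t$ of $e^{-tL}$, $t>0$, is a Schwartz function \cite[Chapter 1]{FoSt82}. The partial Fourier transform
\[
f^\mu(x)=\int_{\R^{d_2}}f(x,u)e^{-i\langle\mu,u\rangle}\,du
\]
decomposes $L$ into the nonnegative self-adjoint operators $L^\mu=-\sum_j(\partial_{x_j}+\frac i2(J_\mu x)_j)^2$ on $L^2(\R^{d_1})$. Thus $(F(L)f)^\mu=F(L^\mu)f^\mu$ for bounded Borel functions $F$.

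For $\Re z>0$, the operator $e^{-zL^\mu}$ has the integral kernel $h_z^\mu(x-x')e^{\frac i2\langle\mu,[x,x']\rangle}$, where $h_z^\mu$ is given by \emph{Mehler's formula}
\begin{equation}\label{eq:mehler}
h_z^\mu(x)=\big(4\pi b(|\mu|)\big)^{-n}\exp\Big(-\frac{a(|\mu|)}{4b(|\mu|)}|x|^2\Big),
\quad a(\zeta)=\cosh z\zeta,\quad b(\zeta)=\frac{\sinh z\zeta}{\zeta}.
\end{equation}
For real $z$, see \cite{Ga77,Hu76} and, for Heisenberg type groups, \cite{YaZh08}. Complex $z$ follow by analytic continuation. The identity $2\cosh w\sinh\bar w=\sinh(w+\bar w)-\sinh(w-\bar w)$ gives
\begin{equation}\label{eq:positive}
\Re\big(a(\lambda)\overline{b(\lambda)}\big)=\frac{\sinh(2\lambda\Re z)}{2\lambda}\ge\Re z\qquad(\lambda\ge0).
\end{equation}
In particular, $\Re(a/b)>0$ in \eqref{eq:mehler}.

Let $U$ be the operator defined by $(Uf)^\mu=|\mu|f^\mu$. Both $L$ and $U$ are homogeneous of degree $2$ for the dilations $(x,u)\mapsto(tx,t^2u)$. Hence replacing $(L,U)$ by $(t^2L,t^2U)$ in a multiplier preserves its $L^p$ operator norm and dilates its kernel by the factor $t$.

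Fix an even smooth function $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $t>0$ we have $\norm{e^{-tL^\mu}}_{2\to2}\le\norm{h_t^\mu}_1=(\cosh t|\mu|)^{-n}$. Letting $t\to\infty$ shows that $L^\mu\ge n|\mu|$. Therefore
\begin{equation}\label{eq:cutoff}
H(L)=H(L)\psi(U)\quad\text{if }\operatorname{supp}H\subseteq[-1,1].
\end{equation}

From now on, $R=2^\iota$ with $\iota\in\N$, and $r\in\{1,2,4,\dots,R\}$. Put
\[
\psi_r(\lambda)=\psi(r\lambda)-\psi(2r\lambda)\quad(r<R),\qquad \psi_R(\lambda)=\psi(R\lambda).
\]
Then $\sum_r\psi_r=\psi$. On the support of $\psi_r$ we have $|\lambda|\le2/r$, and also $|\lambda|\ge1/(2r)$ if $r<R$. For $g\in L^2(\R)$ supported in $[-R,R]$, we define
\[
T_g=\hat g(L)e^{-L}\psi(U)=\sum_rT_{g,r},\qquad
T_{g,r}=\int g(t)e^{-(1+it)L}\psi_r(U)\,dt .
\]
Note that $\norm g_1\le(2R)^{1/2}\norm g_2$.

\section{A truncated restriction type estimate}\label{sec:restriction}

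\begin{proposition}\label{prop:restriction}
If $2\le q\le d_1$, then
\[
\norm{T_{g,r}}_{p\to2}\lesssim(\iota+1)^{1/2}(R/r)^{1/2}r^{-d_2/q}\norm g_2 .
\]
\end{proposition}

\begin{proof}
Fix $\mu$ with $0<\lambda=|\mu|\le2/r$, and take $z=2+it$ in \eqref{eq:mehler}. Let $D(t)$ be the distance from $t$ to $(\pi/\lambda)\Z$. Since $|\sinh z\lambda|^2=\sinh^22\lambda+\sin^2t\lambda$, we have
\[
|b(\lambda)|\ge\max\{2,|\sin t\lambda|/\lambda\}\gtrsim1+D(t).
\]
The operator $e^{-zL^\mu}$ is a contraction on $L^2$, and its kernel is bounded by $|b(\lambda)|^{-n}$. The Riesz--Thorin theorem and $q\le d_1$ give
\[
\norm{e^{-(2+it)L^\mu}}_{p\to p'}\le|b(\lambda)|^{-d_1/q}\lesssim(1+D(t))^{-1}.
\]
If $|t|\le2R$, then $D(t)=|t-\tau|\le2R$ for one of the $O(R/r)$ points $\tau$ of $(\pi/\lambda)\Z$ in $[-4R,4R]$. Hence
\[
\int_{-2R}^{2R}\frac{dt}{1+D(t)}\lesssim(\iota+1)\frac Rr .
\]
For $v\in L^2\cap L^p(\R^{d_1})$, Young's inequality in $t$ now yields
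\begin{align*}
\norm{\hat g(L^\mu)e^{-L^\mu}v}_2^2
&=\iint g(t)\overline{g(t')}\,\big\langle e^{-(2+i(t-t'))L^\mu}v,v\big\rangle\,dt\,dt'\\
&\lesssim(\iota+1)(R/r)\norm g_2^2\norm v_p^2 .
\end{align*}

Let $f$ be a Schwartz function on $G$. We take $v=f^\mu$ and integrate over $|\mu|\le2/r$. By Plancherel's theorem in $u$, it only remains to observe that
\[
\Big(\int_{|\mu|\le2/r}\norm{f^\mu}_p^2\,d\mu\Big)^{1/2}
\lesssim r^{-d_2/q}\norm{f^\mu(x)}_{L^{p'}_\mu L^p_x}
\le r^{-d_2/q}\norm{f^\mu(x)}_{L^p_xL^{p'}_\mu}
\lesssim r^{-d_2/q}\norm f_p .
\]
The three steps are the inequalities of H\"older, Minkowski and Hausdorff--Young.
\end{proof}

\section{A pointwise kernel estimate}\label{sec:kernel}

By \eqref{eq:mehler}, $T_{g,r}f=f*K_{g,r}$, where
\begin{equation}\label{eq:kernel}
K_{g,r}(x,u)=(2\pi)^{-d_2}\int g(t)\int_{\R^{d_2}}\psi_r(|\mu|)\,h_{1+it}^\mu(x)\,e^{i\langle\mu,u\rangle}\,d\mu\,dt .
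\end{equation}

\begin{proposition}\label{prop:kernel}
For every $N\in\N$,
\[
|K_{g,r}(x,u)|\le C_N\norm g_1\Big(1+\frac{|x|}r+\frac{|u|}{rR}\Big)^{-N}.
\]
\end{proposition}

\begin{proof}
Fix $z=1+it$ with $|t|\le R$, and $\mu$ with $\lambda=|\mu|\in\operatorname{supp}\psi_r$. We show that \eqref{eq:positive} survives complex perturbations of $\mu$ of size $1/(rR)$.

On the disc $|\zeta-\lambda|\le1/(4R)$ we have $|\Re(z\zeta)|\le3$. Hence, on this disc,
\[
|a(\zeta)|\lesssim1,\qquad|b(\zeta)|\lesssim\min\{R,1/|\zeta|\}\lesssim r,
\]
where we used that $|\zeta|\ge1/(4r)$ if $r<R$. Let $0<\kappa\le1/8$ and $|\zeta-\lambda|\le\kappa/(rR)$. Cauchy's estimates give $|a(\zeta)-a(\lambda)|\lesssim\kappa/r$ and $|b(\zeta)-b(\lambda)|\lesssim\kappa$. So $a(\zeta)\overline{b(\zeta)}$ differs from $a(\lambda)\overline{b(\lambda)}$ by $O(\kappa)$. If $\kappa$ is a small enough absolute constant, \eqref{eq:positive} shows that $\Re(a(\zeta)\overline{b(\zeta)})\ge1/2$. It follows that
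\begin{equation}\label{eq:disc}
|b(\zeta)|\gtrsim1,\qquad
\Re\frac{a(\zeta)}{b(\zeta)}=\frac{\Re(a(\zeta)\overline{b(\zeta)})}{|b(\zeta)|^2}\gtrsim r^{-2}
\qquad\text{for }|\zeta-\lambda|\le\frac\kappa{rR}.
\end{equation}

Since $a$ and $b$ are even and entire, $a(|\mu|)$ and $b(|\mu|)$ extend to entire functions on $\C^{d_2}$. Their values at $\mu+w$ are $a(\zeta)$ and $b(\zeta)$, where $\zeta^2=\sum_j(\mu_j+w_j)^2$ and $\Re\zeta\ge0$. This root satisfies $|\zeta-\lambda|\le3|w|$, because
\[
|\zeta-\lambda||\zeta+\lambda|\le|w|(2\lambda+|w|)\quad\text{and}\quad|\zeta+\lambda|\ge\max\{\lambda,|\zeta-\lambda|\}.
\]
By \eqref{eq:mehler} and \eqref{eq:disc}, the function $w\mapsto h_z^{\mu+w}(x)$ is therefore holomorphic and $O(e^{-c|x|^2/r^2})$ on the ball $|w|<\kappa/(3rR)$, for some absolute $c>0$. A second use of Cauchy's estimates gives
\[
\big|\partial_\mu^\beta\big(\psi_r(|\mu|)h_z^\mu(x)\big)\big|\le C_\beta(rR)^{|\beta|}e^{-c|x|^2/r^2}\qquad(\beta\in\N^{d_2}).
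\]
The $\mu$-integral in \eqref{eq:kernel} extends over $|\mu|\le2$, so integration by parts in $\mu$ finishes the proof.
\end{proof}

Since $r\le R$, the proposition gives $|K_{g,r}(y)|\le C_N\norm g_1(1+|y|_G/R)^{-N}$. There are $\iota+1\le R$ values of $r$. Thus the kernel $K_g$ of $T_g$ satisfies the crude bound
\begin{equation}\label{eq:crude}
\int_G|K_g(y)|(1+|y|_G)\,dy\lesssim R^{Q+2}\norm g_1 .
\end{equation}

\section{Reduction of Theorem \ref{thm:main} to dyadic spectral multipliers}\label{sec:reduction}

The following estimate is proved in Section~\ref{sec:dyadic}.

\begin{proposition}\label{prop:dyadic}
If $2\le q\le d_1$ and $\sigma>d/q$, then $\norm{T_g}_{p\to p}\lesssim R^\sigma\norm g_2$.
\end{proposition}

We first show that dilates of these operators can be summed at a logarithmic cost, as in \cite{Ca86,Se88}. Put $\phi(\lambda)=\lambda e^{-\lambda}$. The kernel $\Phi=Lh_1$ of $\phi(L)$ is a Schwartz function, and $\sum_{j\in\Z}\phi(4^j\lambda)\lesssim1$ for $\lambda\ge0$. Consequently
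\begin{equation}\label{eq:orth}
\Big\|\sum_j\phi(4^jL)v_j\Big\|_p\lesssim\Big(\sum_j\norm{v_j}_p^p\Big)^{1/p}\qquad(1\le p\le2).
\end{equation}
Indeed, the case $p=1$ is the triangle inequality, the case $p=2$ follows from the spectral theorem and duality, and the rest follows by interpolation.

\begin{lemma}\label{lem:scales}
Let $2\le q\le d_1$ and $\sigma>d/q$. Let $g_j$, $j\in\Z$, be supported in $[-R,R]$ with $\norm{g_j}_2\le R^{-\sigma}$, and suppose that only finitely many are nonzero. Put
\[
S_j=\hat g_j(4^jL)e^{-4^jL}\psi(4^jU),\qquad S=\sum_j\phi(4^jL)S_j .
\]
Then $\norm S_{2\to2}\lesssim1$, and $S$ is of weak type $(p,p)$ with constant $O(\iota+1)$.
\end{lemma}

\begin{proof}
Since $\sigma>1$, we have $\norm{g_j}_1\lesssim1$. The $L^2$ bound follows from this and $\sum_j\phi(4^j\lambda)\lesssim1$. By Proposition~\ref{prop:dyadic}, \eqref{eq:crude} and dilation, $S_j$ and its kernel $K_j$ satisfy
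\begin{equation}\label{eq:Sj}
\norm{S_j}_{p\to p}\lesssim1,\qquad\int_G|K_j(y)|(1+2^{-j}|y|_G)\,dy\lesssim R^{Q+2}.
\end{equation}
The operator $A_j=\phi(4^jL)S_j=S_j\phi(4^jL)$ has the kernel $\Phi_j*K_j$, where $\Phi_j$ is the kernel of $\phi(4^jL)$. This kernel also satisfies the second bound in \eqref{eq:Sj}, because the weight is submultiplicative.

Let $\norm f_p=1$ and $\alpha>0$. The Calder\'on--Zygmund decomposition \cite[Chapter I, \S4]{St93}, formed from $|f|^p$ at height $\alpha^p$, gives $f=f_0+\sum_{k\ge1}f_k$ with the following properties. We have $|f_0|\lesssim\alpha$ and $\norm{f_0}_p\lesssim1$. The $f_k$, $k\ge1$, have mean zero and are carried by disjoint subsets of balls $B_k$, and
\[
\norm{f_k}_p^p\lesssim\alpha^p|B_k|,\qquad\sum_{k\ge1}|B_k|\lesssim\alpha^{-p}.
\]
After enlarging the balls, we may assume that $B_k$ has radius $2^{i_k}$ with $i_k\in\Z$. Let $W_i=\sum_{k:\,i_k=i}f_k$ and $\Omega=\bigcup_k2B_k$. Then
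\[
\sum_i\norm{W_i}_p^p\lesssim1,\qquad\sum_{k\ge1}\norm{f_k}_1\lesssim\alpha^{1-p},\qquad|\Omega|\lesssim\alpha^{-p}.
\]
With $m_0=(Q+2)\iota$, we split
\[
Sf=Sf_0+\sum_{|m|\le m_0}\sum_jA_jW_{j+m}+\sum_{|m|>m_0}\sum_jA_jW_{j+m}.
\]
The first term satisfies $\norm{Sf_0}_2^2\lesssim\alpha^{2-p}$. By \eqref{eq:orth} and \eqref{eq:Sj}, the second has $L^p$ norm $O(m_0+1)$. For the third, we claim that
\begin{equation}\label{eq:far}
\norm{A_jf_k}_{L^1(G\setminus2B_k)}\lesssim R^{Q+2}\,2^{-|i_k-j|}\norm{f_k}_1 .
\end{equation}
If $i_k\ge j$, only the values of the kernel of $A_j$ on $|y|_G\ge2^{i_k}$ contribute, and the weighted bound gives \eqref{eq:far}. If $i_k<j$, we use that $\Phi$ is a Schwartz function, so that
\[
\int_G|\Phi(y'^{-1}y)-\Phi(y)|\,dy\lesssim|y'|_G\quad\text{for }|y'|_G\le1 .
\]
Since $f_k$ has mean zero, this gives $\norm{f_k*\Phi_j}_1\lesssim2^{i_k-j}\norm{f_k}_1$. Now \eqref{eq:far} follows from $\norm{K_j}_1\lesssim R^{Q+2}$.

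As $2^{m_0}=R^{Q+2}$, summing \eqref{eq:far} shows that the third term has norm $O(\alpha^{1-p})$ in $L^1(G\setminus\Omega)$. Chebyshev's inequality, applied to each of the three terms, gives $|\{|Sf|>3\alpha\}|\lesssim(\iota+1)^p\alpha^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s>d/q$; in particular $s>1$. Let $H\in L^2_s(\R)$ be supported in $[-1,1]$, and write $H(\lambda)e^\lambda=\hat g(\lambda)$. Then $\norm{(1+|t|)^sg}_2\lesssim\norm H_{L^2_s}$. Let $g^{(0)}$ be the restriction of $g$ to $|t|\le1$, and for $\iota\ge1$ let $g^{(\iota)}$ be its restriction to $2^{\iota-1}<|t|\le2^\iota$. By \eqref{eq:cutoff},
\begin{equation}\label{eq:expansion}
H(L)=\sum_{\iota\ge0}T_{g^{(\iota)}},\qquad\norm{g^{(\iota)}}_2\lesssim2^{-\iota s}\norm H_{L^2_s}.
\end{equation}
The series converges in the $L^2$ operator norm, since $g\in L^1$.

\smallskip
(2) Choose $d/q<\sigma<s<\delta+1/2$. Let $H(\lambda)$ be $(1-\lambda)_+^\delta$ times a smooth function that equals $1$ on $[0,\infty)$ and vanishes on $(-\infty,-1]$. Then $H\in L^2_s$. By \eqref{eq:expansion} and Proposition~\ref{prop:dyadic}, $(1-L)_+^\delta=H(L)$ is bounded on $L^p$. Dilation gives the same bound for all $t>0$, and the case $t=0$ is trivial.

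\smallskip
(1) Assume that $\norm F_{L^2_{s,\sloc}}=1$. Choose $p_0\in(1,p)$ and $\sigma$ with $d(1/p_0-1/2)<\sigma<s$. Choose $\theta\in C_c^\infty(0,1)$ with $\sum_{j\in\Z}\theta(4^j\lambda)=1$ for $\lambda>0$. The functions $H_j=F(4^{-j}\,\cdot)\,\theta/\phi$ are supported in $(0,1)$ and bounded in $L^2_s$, and
\[
F(L)=\sum_{j\in\Z}\phi(4^jL)H_j(4^jL)
\]
in the strong operator topology of $L^2$. By Fatou's lemma, it suffices to bound the finite partial sums uniformly on $L^p$.

Expand each $H_j$ by \eqref{eq:expansion} and collect the terms with the same $\iota$. Their sum is $O(2^{-\iota(s-\sigma)})$ times an operator $S$ as in Lemma~\ref{lem:scales}. By that lemma at the exponent $p_0$ and the Marcinkiewicz interpolation theorem, this sum has norm $O((\iota+1)2^{-\iota(s-\sigma)})$ on $L^p$. These bounds are summable in $\iota$.
\end{proof}

\section{Proof of the dyadic estimate}\label{sec:dyadic}

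We use the localization argument of \cite{Fe73} in an averaged form, which needs no covering. For $E\subseteq G$, let $E^2=\{yy':y,y'\in E\}$.

\begin{lemma}\label{lem:local}
Let $1\le p<2$, and let $Tf=f*K$ with $K\in L^1(G)$. If $E\subseteq G$ is compact and has positive measure, then
\[
\norm T_{p\to p}\le\big(|E^2|/|E|\big)^{1/p'}|E^2|^{1/q}\norm T_{p\to2}+\norm K_{L^1(G\setminus E)} .
\]
\end{lemma}

\begin{proof}
For $\xi\in G$, put $f_\xi=f\one_{\xi E}$. Since $G$ is unimodular, $\int\one_{\xi E}(y)\,d\xi=|E|$ for every $y$, and likewise for $E^2$. Hence
\[
|E|\,Tf=\int\one_{\xi E^2}\,Tf_\xi\,d\xi+\int\one_{G\setminus\xi E^2}\,Tf_\xi\,d\xi=:I_1+I_2 .
\]
If $y'\in\xi E$ and $y\notin\xi E^2$, then $y'^{-1}y\notin E$. So $|I_2|\le|E|\,\big(|f|*|K\one_{G\setminus E}|\big)$ pointwise, and Young's inequality gives the second term of the bound. For $I_1$, we apply H\"older's inequality first in $\xi$ and then on $\xi E^2$:
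\[
\norm{I_1}_p^p\le|E^2|^{p-1}\int\norm{Tf_\xi}_{L^p(\xi E^2)}^p\,d\xi
\le|E^2|^{p-1+p/q}\,\norm T_{p\to2}^p\int\norm{f_\xi}_p^p\,d\xi .
\]
The last integral equals $|E|\norm f_p^p$, which gives the first term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyadic}]
Choose $\gamma>0$ with $(d+\gamma Q)/q<\sigma$. Put $M=R^\gamma$ and
\[
E=\{(x,u):|x|\le Mr,\ |u|\le M^2rR\}.
\]
For two points of $E$ we have $|[x,x']|\le M^2r^2\le M^2rR$. Therefore
\[
|E^2|\lesssim|E|\lesssim M^Qr^dR^{d_2}.
\]
Outside $E$ we have $|x|/r+|u|/(rR)\ge M$. Proposition~\ref{prop:kernel} thus gives, for $N$ large in terms of $\gamma$,
\[
\norm{K_{g,r}}_{L^1(G\setminus E)}\lesssim M^{-(N-d-1)}r^dR^{d_2}\norm g_1\lesssim\norm g_2 .
\]
Lemma~\ref{lem:local} and Proposition~\ref{prop:restriction} now yield
\[
\norm{T_{g,r}}_{p\to p}\lesssim(\iota+1)^{1/2}R^{(d+\gamma Q)/q}(r/R)^{d_1/q-1/2}\norm g_2+\norm g_2 .
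\]
The exponent $d_1/q-1/2$ is positive and $r\le R$. Summing over the $\iota+1$ values of $r$, we obtain
\[
\norm{T_g}_{p\to p}\lesssim(\iota+1)^{3/2}R^{(d+\gamma Q)/q}\norm g_2\lesssim R^\sigma\norm g_2 .\qedhere
\]
\end{proof}

\end{document}
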